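# Contact invariance of the Hard Lefschetz isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti-Montano, De Nicola and Yudin proved a Hard Lefschetz theorem for compact Sasakian manifolds. They showed that, for a fixed contact form, the Lefschetz isomorphism does not depend on the Sasakian metric. We let the contact form vary. Consider a regular Sasakian manifold that has dimension at most five, or whose polarized quotient $(X,L)$ has $K_X+L$ nef. We prove that every regular contact form defining the same contact structure satisfies Hard Lefschetz, and that all these forms have the same Lefschetz isomorphism once their volume is normalized. Regularity cannot be dropped. As an application, the basic Hodge numbers of a regular Sasakian 5-manifold are determined by its contact structure.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $2n+1\ge3$. Cohomology has real coefficients unless stated otherwise.

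Let $\eta$ be a contact form with Reeb field $\xi$, and let $0\le p\le n$. Consider the pairs
$$\big([\beta],[\eta\wedge(d\eta)^{n-p}\wedge\beta]\big),\qquad \beta\in\Omega^p(M),\quad d\beta=0,\quad i_\xi\beta=0,\quad (d\eta)^{n-p+1}\wedge\beta=0 .$$
Following [CNY], call $\eta$ *Lefschetz* if for every $p$ these pairs form the graph of an isomorphism
$$\mathrm{Lef}^{\,\eta}_p:H^p(M)\longrightarrow H^{2n+1-p}(M).$$
For a constant $c>0$ one has $\mathrm{Lef}^{\,c\eta}_p=c^{n-p+1}\mathrm{Lef}^{\,\eta}_p$.

### Known results

The main theorem of [CNY] (Theorems 3.6 and 4.5) says that the contact form of a Sasakian structure is Lefschetz. In particular, the isomorphism does not depend on the Sasakian metric compatible with $\eta$.

Lin [Lin] proved that a K-contact form is Lefschetz if and only if its basic cohomology satisfies Hard Lefschetz. For Sasakian manifolds the latter property is due to El Kacimi-Alaoui [EK]. Lin's equivalence was extended to isometric flows in [RSW]. All these results keep the Reeb flow fixed.

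Less is known when the contact form changes. Basic Hodge numbers are constant in families of Sasakian structures [Ra], but are not invariants of the underlying manifold [KP]. Hamilton [Ha] used contact homology to distinguish some Boothby–Wang contact 5-manifolds by the divisibility of the canonical class of the base. Kotschick and Placini [KP, §1.3] raised the problem of how the basic Hodge numbers relate to the contact structure.

### New results

A contact form is *regular* if its Reeb flow is a free circle action. After scaling the period to one, we get a circle bundle $\pi:M\to X$ with $d\eta=\pi^*\omega$, where $\omega$ is an integral symplectic form. If $\eta$ is Sasakian, then $X$ is projective and $[\omega]=c_1(L)$ for an ample line bundle $L$.

**Theorem A.** *Let $\eta_0$ be the contact form of a regular Sasakian structure on $M$, with quotient $(X_0,L_0)$. Assume that $\dim M\le5$, or that $K_{X_0}+L_0$ is nef. Let $\eta_1=f\eta_0$ be any regular contact form, where $f$ is a positive function. Then:*

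1. *$\eta_1$ is Lefschetz.*
2. *There is a constant $c>0$ such that $\mathrm{Lef}^{\,\eta_1}_p=c^{n-p+1}\mathrm{Lef}^{\,\eta_0}_p$ for all $p$.*

*In particular, if $\eta_0$ and $\eta_1$ have the same volume, their Lefschetz isomorphisms are equal.*

The form $\eta_1$ need not admit a Sasakian metric. It need not be close to $\eta_0$, and the two Reeb flows need not commute.

The nefness hypothesis holds for all regular null and negative Sasakian manifolds. By Mori's cone theorem, it also holds for $M/\mathbb Z_l$ whenever $M$ is regular Sasakian and $l\ge n+1$. I do not know whether it can be removed when $\dim M\ge7$. Regularity cannot be removed: Section 7 shows that (2) can fail for a quasi-regular Sasakian form $\eta_1$.

Theorem A is deduced from a statement that involves no metric. For a regular form of period one, consider the following condition.

> **(N)** For some $\omega$-compatible almost complex structure $J$ on $X$, the class $A$ of every $J$-holomorphic sphere satisfies $c_1(X)\cdot A\le[\omega]\cdot A$.

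A regular Sasakian form with $K_X+L$ nef satisfies (N).

**Theorem B.** *Let $\eta_0$ and $\eta_1=f\eta_0$, with $f>0$, be regular contact forms of period one. Suppose that $\eta_0$ is Lefschetz and satisfies (N). Then $\eta_1$ is Lefschetz, and there is an integer $m\ge1$ such that*
$$\mathrm{Lef}^{\,\eta_0}_p=m^{n-p+1}\,\mathrm{Lef}^{\,\eta_1}_p\qquad(0\le p\le n).$$
*If $\eta_1$ also satisfies (N), then $m=1$. In that case the two quotients have the same symplectic volume.*

**Corollary C.**

1. *Under the hypotheses of Theorem A, every coorientation-preserving contactomorphism of $(M,\ker\eta_0)$ commutes with $\mathrm{Lef}^{\,\eta_0}_p$.*
2. *Contactomorphic regular Sasakian 5-manifolds have the same basic Hodge numbers.*
3. *The manifold $\#21(S^2\times S^3)$ carries infinitely many null Sasakian structures whose contact structures have $c_1=0$ and are pairwise non-contactomorphic.*

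Part (2) settles the problem of Kotschick and Placini for regular structures in dimension five. It shows that the examples in [KP, Theorem 1(B)] have pairwise inequivalent contact structures, which was left open there. The examples in part (3) cannot be distinguished by the divisibility of the canonical class, since that class is zero.

### Method

We compactify the part of the symplectization between the two contact forms to a closed symplectic manifold $W$ containing both quotients. We find a non-zero Gromov–Witten invariant of $W$. One associativity relation in quantum cohomology then compares the two Lefschetz maps.

Comparing contact forms by counting curves in such a cobordism is an idea from symplectic field theory [EGH]. Steps 2 and 3 of Section 4 adapt arguments of Maulik–Pandharipande [MP] and Hu–Li–Ruan [HLR].

## 2. The Lefschetz pairing

Orient $M$ by $\eta\wedge(d\eta)^n$. For a Lefschetz form $\eta$, put
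$$B^\eta_p(x,x')=\int_M\mathrm{Lef}^{\,\eta}_p(x)\cup x',\qquad x,x'\in H^p(M).$$
By Poincaré duality this pairing is nondegenerate and determines $\mathrm{Lef}^{\,\eta}_p$. The number $B_0^\eta(1,1)$ is the volume of $\eta$.

Let $\eta$ be regular of period one, and write $\omega$ also for its cohomology class. A regular form is K-contact. So by [Lin, §4], $\eta$ is Lefschetz if and only if
$$\omega^{n-p}:H^p(X)\to H^{2n-p}(X)$$
is an isomorphism for all $p\le n$.

Call $u\in H^p(X)$ *primitive* if $\omega^{n-p+1}u=0$. If $\eta$ is Lefschetz, the Gysin sequence shows that $\pi^*$ maps the primitive classes isomorphically onto $H^p(M)$. Integration along the fibres gives
$$B_p^\eta(\pi^*u,\pi^*u')=\int_X\omega^{n-p}uu'\qquad\text{if $u$ or $u'$ is primitive.}\tag{1}$$
The same formula holds for any Sasakian form, with basic cohomology in place of $H^*(X)$ and $\int_M\eta\wedge(\cdot)$ in place of $\int_X$.

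## 3. The manifold $W$ and its invariants

In Sections 3–5 we assume the hypotheses of Theorem B. Write $\pi_i:M\to(X_i,\omega_i)$ for the two quotients.

### 3.1 Construction

The symplectization of the contact structure carries the Liouville form $\lambda=r_0\eta_0=r_1\eta_1$. Each of the positive functions $r_0,r_1$ generates a free Hamiltonian circle action.

Choose $b$ so large that $\{r_1=b\}$ lies above $\{r_0=1\}$. Take the region between these hypersurfaces and collapse the circle orbits in each boundary component. This symplectic cut [Le] is a closed symplectic manifold $(W,\Omega)$ of dimension $2n+2$. It contains disjoint symplectic divisors
$$i_0:X_0\hookrightarrow W,\qquad i_1:X_1\hookrightarrow W,$$
with normal Euler classes $-\omega_0$ and $\omega_1$.

Put $g=-\mathrm{PD}[X_0]$ and $h=\mathrm{PD}[X_1]$. Then
$$i_0^*g=\omega_0,\qquad i_1^*h=\omega_1,\qquad i_0^*h=0,\qquad i_1^*g=0,\qquad gh=0 .$$
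Moreover,
$$[\Omega]=g+bh.\tag{2}$$
To see this, let $\rho_i(r_i)$ be a cut-off function supported near $X_i$ and equal to $1$ on a smaller neighbourhood. The forms $d(\rho_0\eta_0)$ and $d(\rho_1\eta_1)$ represent $g$ and $h$, and $\lambda-\rho_0\eta_0-b\rho_1\eta_1$ extends smoothly to $W$.

The open sets $W\setminus X_1$ and $W\setminus X_0$ deformation retract onto $X_0$ and $X_1$, and their intersection retracts onto $M$. The Mayer–Vietoris sequence therefore gives:

> **(MV)** If $u_0\in H^p(X_0)$ and $u_1\in H^p(X_1)$ satisfy $\pi_0^*u_0=\pi_1^*u_1$, then they are the restrictions of a class in $H^p(W)$.

The *bidegree* of $A\in H_2(W;\mathbb Z)$ is $(d,j)=(A\cdot X_1,\,A\cdot X_0)$. By (2), the area of $A$ is $bd-j$.

Choose a compatible $J$ on $W$ for which both divisors are almost complex, and whose restriction to $X_0$ is as in (N).

**Lemma 1.** *A non-constant genus zero $J$-holomorphic stable map of class $A$ and bidegree $(d,j)$ has $d\ge0$ and $j<bd$. If $d=0$, then its image lies in $X_0$ and $c_1(W)\cdot A\le0$.*

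*Proof.* The inequality $j<bd$ is positivity of area. A component inside $X_0$ has $d=0$. A non-constant component not contained in $X_0$ has $j\ge0$ by positivity of intersections, and hence has $d>0$. Finally, $i_0^*c_1(W)=c_1(X_0)-\omega_0$, so the last assertion follows from (N). ∎

### 3.2 Results used from Gromov–Witten theory

We use the genus zero invariants $\langle\psi^{a_1}\alpha_1,\dots,\psi^{a_r}\alpha_r\rangle_A$ of closed symplectic manifolds, and their relative versions. See [FO], [LR] and [HLR, §§3–4]. We need the following standard properties.

**(G1) Dimension.** An invariant of $W$ vanishes unless
$$\sum_i(|\alpha_i|+2a_i)=2\big(n-2+c_1(W)\cdot A+r\big).$$

**(G2) Support.** An invariant vanishes if $A$ has no $J$-holomorphic representative. It also vanishes if all representatives lie in a closed submanifold on which some $\alpha_i$ restricts to zero.

**(G3) Constant maps, unit and divisors.** For $A=0$, an invariant vanishes if $\prod\alpha_i=0$, and the only non-zero primary invariants are the triple products. For $A\neq0$, a primary invariant with the insertion $1$ vanishes. For $A\ne0$, inserting $D\in H^2$ multiplies an invariant by $D\cdot A$, provided that $D\alpha_i=0$ whenever $a_i>0$.

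**(G4) Associativity and recursion.** The WDVV equations hold. For $a\ge1$ and even insertions, one also has the topological recursion relation
$$\langle\psi^a\alpha,\beta,\beta',\dots\rangle_A=\sum\langle\psi^{a-1}\alpha,\dots,e_i\rangle_{A'}\,\langle e^i,\beta,\beta',\dots\rangle_{A''}.$$
The sum runs over $A'+A''=A$, over dual bases $e_i,e^i$, and over distributions of the remaining insertions.

**(G5) Degeneration formula** [LR]. Suppose a symplectic cut degenerates $Y$ to $Y_1\cup_DY_2$, and the insertions are supported away from the cut. Sum the invariants of $Y$ over the classes with a given image in $H_2(Y_1\cup_DY_2)$. The result is a sum over bipartite trees, with positive coefficients. Each vertex carries a connected genus zero relative invariant of $(Y_1,D)$ or $(Y_2,D)$. Each edge carries a contact order and the diagonal class of $D$.

**(G6) A one-point invariant.** The degree $\mu$ invariant of $(\mathbb P^1,\infty)$ with full contact at $\infty$ and the insertion $\psi^{\mu-1}\mathrm{pt}$ is non-zero. See [MP, proof of Relation 1] and [HLR, §7].

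We write $\langle\cdots\rangle_{d,j}$ for the sum of the invariants of $W$ over all classes of bidegree $(d,j)$. This sum is finite, by (2) and Gromov compactness. For $\tau\in H^{\mathrm{ev}}(W)$, put
$$\langle\!\langle\alpha_1,\dots,\alpha_r\rangle\!\rangle_{d,j}=\sum_{l\ge0}\frac1{l!}\langle\alpha_1,\dots,\alpha_r,\underbrace{\tau,\dots,\tau}_{l}\rangle_{d,j}.$$
By (G1) and (G3), this is a finite sum of polynomials in $\tau$ multiplied by exponentials of linear functions of $\tau$. In particular the series converges. The class $\mathrm{pt}\in H^{2n+2}(W)$ is the dual of a point.

## 4. A non-zero invariant

**Proposition 2.** *There exist $\tau\in H^{\mathrm{ev}}(W)$ and $j\ge1$ such that $\langle\!\langle\mathrm{pt}\rangle\!\rangle_{1,j}\neq0$.*

*Proof.* Take $r\ge1$, positive integers $\mu_1,\dots,\mu_r$, and homogeneous classes $\delta_i\in H^{\mathrm{ev}}(X_0)$. Write
$$\langle\mathrm{pt}\mid(\mu_1,\delta_1),\dots,(\mu_r,\delta_r)\rangle\tag{3}$$
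for the relative invariant of $(W,X_0)$ with these contact orders and relative insertions, summed over the classes of bidegree $(1,\sum\mu_i)$.

**Step 1. Some invariant (3) is non-zero.**

Choose $\varepsilon>0$ so that $\{r_1=\varepsilon\}$ lies below $\{r_0=1\}$. Let $P$ be the symplectic cut of $\{\varepsilon\le r_1\le b\}$. It is a $\mathbb P^1$-bundle over $X_1$ with two distinguished sections.

Give $P$ the almost complex structure defined by the connection $\eta_1$, a compatible structure on $X_1$, and the standard structure on the fibres. The projection to $X_1$ is then holomorphic. A class meeting each section once projects to a class of $\omega_1$-area zero. So the only curves in such classes are the fibres. They are regular, and exactly one passes through each point. Hence the sum of $\langle\mathrm{pt}\rangle^P_A$ over these classes is $1$.

Cut $P$ along $\{r_0=1\}$. This gives $W\cup_{X_0}W'$, with one section in each piece. Apply (G5), placing the point in $W$.

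Every contributing tree has vertices on both sides, because its class meets both sections. Each $W$-vertex therefore has an edge, so it has $j\ge1$. By Lemma 1 it has $d\ge1$. The total of the degrees $d$ is $1$, so there is exactly one $W$-vertex. Thus the tree is a star centred at this vertex.

Each outer vertex has a single relative marked point. Pushing its virtual class forward to $X_0$ and taking the Poincaré dual gives an even class. So $1$ is a linear combination of invariants (3).

**Step 2. Passing to an absolute invariant.**

Call a pair $(\mu,\delta)$ *trivial* if $\mu=1$ and $|\delta|=0$. Among the non-zero invariants (3), choose one as follows.

* First maximize $j=\sum\mu_i$. This is possible because $j<b$.
* Next maximize $r$.
* Finally minimize the number $r'$ of non-trivial pairs.

List the non-trivial pairs first, and normalize $\delta_i=1$ in the others. We claim that
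$$\big\langle\mathrm{pt},\ \psi^{\mu_1-1}i_{0*}\delta_1,\ \dots,\ \psi^{\mu_{r'}-1}i_{0*}\delta_{r'}\big\rangle_{1,j}\neq0.\tag{4}$$

Cut $W$ near $X_0$. Up to deformation, this degenerates $W$ to $W\cup_{X_0}Q$, where $\varpi:Q\to X_0$ is the projective completion of the normal bundle. The original divisor becomes the zero section $Z\subset Q$, and the gluing is along the infinity section. Apply (G5), with the point in $W$ and the other insertions supported near $Z$.

As in Step 1, every contributing tree is a star centred at its unique $W$-vertex. It contributes a positive multiple of
$$\langle\mathrm{pt}\mid(\nu_1,\epsilon_1),\dots,(\nu_\rho,\epsilon_\rho)\rangle,$$
where $\epsilon_s$ is the even class produced by the $s$-th outer vertex.

If this outer vertex has class $C_s$, then $C_s\cdot Z=\nu_s-\omega_0\cdot\varpi_*C_s$. Therefore
$$\sum_s\nu_s=j+\sum_s\omega_0\cdot\varpi_*C_s .$$
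We may take $\varpi$ holomorphic, so each $\omega_0\cdot\varpi_*C_s$ is non-negative. By maximality of $j$, in a non-zero term every $C_s$ is $\nu_s$ times the fibre class.

Let $\Lambda_s\subset\{1,\dots,r'\}$ index the insertions on the $s$-th outer vertex. All evaluation maps of a fibre class have the same projection to $X_0$. Hence
$$\epsilon_s=\gamma_s\prod_{i\in\Lambda_s}\delta_i,$$
where $\gamma_s$ is the class obtained when each $\delta_i$ is replaced by $1$. The moduli space at this vertex has complex virtual dimension $n+\nu_s-1+|\Lambda_s|$. It follows that
$$\tfrac12|\gamma_s|=\sum_{i\in\Lambda_s}(\mu_i-1)-(\nu_s-1).$$
Summing over $s$ gives $\sum_s\frac12|\gamma_s|=(j-r)-(j-\rho)=\rho-r$. A non-zero term therefore has $\rho\ge r$. By maximality of $r$, it has $\rho=r$, and every $\gamma_s$ has degree zero.

A vertex with $\Lambda_s=\emptyset$ now has $\nu_s=1$ and $\epsilon_s=1$, so it gives a trivial pair. By minimality of $r'$, the $r'$ insertions must lie on distinct vertices. The vertex carrying the $i$-th insertion has $\nu_s=\mu_i$, and its constant $\gamma_s$ is the non-zero number in (G6).

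So every non-zero term is a positive multiple of one and the same number, namely the chosen invariant (3) times the product of these constants. Such a term does occur. This proves (4).

**Step 3. Removing descendants.**

Since $h\cup i_{0*}\delta_i=0$, (G3) lets us insert $h$ in (4) without changing its value. Among all non-zero invariants
$$\langle\mathrm{pt},h,\psi^{a_1}\alpha_1,\dots,\psi^{a_l}\alpha_l\rangle_{1,j}$$
with $j\ge1$ and all $\alpha_i$ even, choose one with $\sum a_i$ minimal.

Suppose that some exponent is positive, say $a_1>0$. Apply the recursion in (G4) with $\beta=\mathrm{pt}$ and $\beta'=h$. Some product
$$\langle\psi^{a_1-1}\alpha_1,\dots,e_i\rangle_{d',j'}\ \langle e^i,\mathrm{pt},h,\dots\rangle_{d'',j''}$$
is non-zero.

The second factor vanishes if $d''=0$. For constant maps this is because $\mathrm{pt}\cup h=0$. For non-constant maps it follows from Lemma 1 and (G2). Thus $d''=1$ and $d'=0$. Lemma 1 then gives $j'\le0$, so $j''\ge1$. The class $e^i$ is even by (G1). The second factor therefore contradicts minimality.

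Hence all $a_i$ are zero. The resulting primary invariant is a non-zero derivative at $\tau=0$ of the function $\tau\mapsto\langle\!\langle\mathrm{pt}\rangle\!\rangle_{1,j}$. ∎

From now on, fix $\tau$ as in Proposition 2. Let $m$ be the **largest** integer with $\langle\!\langle\mathrm{pt}\rangle\!\rangle_{1,m}\ne0$. Then $1\le m<b$.

## 5. Proof of Theorem B

### 5.1 An associativity relation

Write $H=H^*(W)$ and $(x,y)=\int_Wxy$. Put
$$I=i_{0*}H^*(X_0)\subset H.$$
Then $I$ is the annihilator of $\ker i_0^*$. Also $gH\subset I$ and $i_1^*I=0$. A superscript $\ge a$ denotes the part of cohomological degree at least $a$.

Define a product over $\mathbb R((q))[s]/(s^2)$ by
$$(x\star y,z)=\sum_{d=0}^1\sum_j\langle\!\langle x,y,z\rangle\!\rangle_{d,j}\,s^dq^{-j}.$$
It is well defined by Lemma 1 and associative by (G4). Let $x\circ y$ be its reduction modulo $s$. Symmetry of the invariants gives $(x\circ y,z)=(x,y\circ z)$.

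**Lemma 3.** *For homogeneous $x,y\in H$,*
$$x\circ y-xy\in q\,I^{\ge|x|+|y|}[[q]],\qquad h\circ x=hx .$$

*Proof.* By Lemma 1, the correction terms come from curves in $X_0$ with $j<0$. By (G2), they vanish if one of $x,y,z$ lies in $\ker i_0^*$. This proves the second identity and shows that the corrections lie in $qI[[q]]$.

These curves have $c_1(W)\cdot A\le0$, and only the components of $\tau$ of degree at least $2$ contribute. So (G1) forces $|x|+|y|+|z|\le2n+2$ in any non-zero correction. This is the claimed bound on degrees. ∎

Put $Nx=g\circ x$. Lemma 3 gives
$$Nx=gx+O(q),\qquad N\big(H^{\ge a}[[q]]\big)\subset I^{\ge a+2}[[q]],\qquad i_1^*(x\circ y)=i_1^*x\cup i_1^*y.\tag{5}$$

Define an $\mathbb R((q))$-linear operator $T$ on $H((q))$ by
$$(Tx,y)=\sum_j\langle\!\langle x,y\rangle\!\rangle_{1,j}\,q^{-j}\qquad(x,y\in H).$$
Let $\vartheta=q\,d/dq$, and let $\dot T$ be obtained by applying $\vartheta$ to the matrix entries of $T$. Put $S=Tg$. The divisor equation gives
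$$h\star x=hx+s\,Tx,\qquad g\star x=Nx+s\,\dot Tx,\qquad h\star g=sS .$$
The coefficient of $s$ in $h\star(g\star v)=(h\star g)\star v$ is the identity
$$TNv+h\,\dot Tv=S\circ v\qquad\text{for all }v\in H((q)).\tag{6}$$

By the choice of $m$, the component of $S$ of cohomological degree zero is
$$(S,\mathrm{pt})=-\sum_jj\,\langle\!\langle\mathrm{pt}\rangle\!\rangle_{1,j}\,q^{-j}=\kappa q^{-m}+O(q^{-m+1}),\qquad\kappa\ne0.\tag{7}$$

Write $[\,\cdot\,]_0$ for the coefficient of $q^0$. Define an $\mathbb R$-linear map
$$\Phi:H((q))\to H^*(X_1),\qquad\Phi(v)=[\,i_1^*Tv\,]_0 .$$
The series $\vartheta(Tv)=\dot Tv+T\vartheta v$ has no constant term. Hence
$$[\,i_1^*\dot Tv\,]_0=-\Phi(\vartheta v).\tag{8}$$
Restricting (6) to $X_1$, and using (5) and (8), we obtain
$$\Phi(Nv)=\omega_1\Phi(\vartheta v)+[\,i_1^*S\cup i_1^*v\,]_0.\tag{9}$$
The operator $\vartheta$ is invertible on $qI[[q]]$, and $i_1^*$ vanishes there. So
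$$\Phi(N\vartheta^{-1}v)=\omega_1\Phi(v)\qquad\text{for }v\in qI[[q]].\tag{10}$$

### 5.2 Comparing the pairings

**Proposition 4.** *Let $0\le p\le n$, and suppose that $\pi_1^*:H^p(X_1)\to H^p(M)$ is onto. If $u,u'\in H^p(X_1)$ and $u'$ is primitive, then*
$$B_p^{\eta_0}(\pi_1^*u,\pi_1^*u')=m^{n-p+1}\int_{X_1}\omega_1^{n-p}uu'.$$

*Proof.* Put $k=n-p+1$, and let $B$ denote the left side.

Since $\eta_0$ is Lefschetz, (MV) provides classes $w_0,w'\in H^p(W)$ such that $i_1^*w_0=u$, $i_1^*w'=u'$, and $i_0^*w_0$ is primitive. For $l\ge1$ and $\alpha\in H$ we have
$$g^l\alpha=-i_{0*}(\omega_0^{l-1}i_0^*\alpha).$$
Together with (1), this gives
$$g^{k+1}w_0=0,\qquad g^kw_0w'=-B\cdot\mathrm{pt}.\tag{11}$$

**Step 1. For $l\ge k$, the map $g^l:H^{\ge p}\to I^{\ge p+2l}$ is onto.**

It suffices to show that $\omega_0^{l-1}\,i_0^*H^a(W)=H^{a+2l-2}(X_0)$ for all $a\ge p$.

Suppose first that $(a,l)=(p,k)$. The hypothesis and (MV) give $i_0^*H^p(W)=H^p(X_0)$. The claim then follows from Hard Lefschetz on $X_0$.

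In every other case $(a-2)+l\ge n$. Hard Lefschetz then shows that $\omega_0^l:H^{a-2}(X_0)\to H^{a+2l-2}(X_0)$ is onto. This is enough, because $\omega_0H^{a-2}(X_0)=i_0^*i_{0*}H^{a-2}(X_0)$ lies in $i_0^*H^a(W)$.

**Step 2. A first expression for $B$.**

By (5), $N^{k+1}$ maps $H^{\ge p}[[q]]$ to $I^{\ge p+2k+2}[[q]]$. Modulo $q$ it equals $g^{k+1}$, which is onto by Step 1 and kills $w_0$ by (11). Solving order by order in $q$, we find
$$w=w_0+O(q)\in H^{\ge p}[[q]]\qquad\text{with}\qquad N^{k+1}w=0 .$$
Put
$$y=q^mN^kw=q^mg^kw_0+O(q^{m+1})\ \in\ q^mI^{\ge p+2k}[[q]].$$
Then $Ny=0$, so (6) gives $S\circ y=h\,\dot Ty$. Pairing with $w'$ yields
$$(S,\,y\circ w')=\int_{X_1}i_1^*(\dot Ty)\cup u'.\tag{12}$$

By Lemma 3, $y\circ w'$ has degree at least $2p+2k=2n+2$. So by (11),
$$y\circ w'=\big(-Bq^m+O(q^{m+1})\big)\,\mathrm{pt}.$$
Take constant terms in (12), using (7) on the left and (8) on the right. The result is
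$$\kappa B=\int_{X_1}\Phi(\vartheta y)\cup u'.\tag{13}$$

**Step 3. Evaluating the right side of (13).**

Since $m\ge1$, we can define the $\mathbb R$-linear operator
$$U=(N\vartheta^{-1})^{k-1}N:\ q^mH^{\ge p}[[q]]\longrightarrow q^mI^{\ge p+2k}[[q]].$$
For $j\ge m$ and $\alpha\in H^{\ge p}$ it satisfies
$$U\big(q^j\alpha+O(q^{j+1})\big)=j^{1-k}q^jg^k\alpha+O(q^{j+1}).$$
We also have $\vartheta y=mq^mg^kw_0+O(q^{m+1})$. By Step 1, we can solve $Uv=\vartheta y$ order by order with
$$v=m^kq^mw_0+O(q^{m+1})\in q^mH^{\ge p}[[q]].$$

Apply (10) $k-1$ times, and then apply (9):
$$\Phi(\vartheta y)=\omega_1^{k-1}\Phi(Nv)=\omega_1^k\,\Phi(\vartheta v)+\omega_1^{k-1}[\,i_1^*S\cup i_1^*v\,]_0 .$$
Multiply by $u'$ and integrate over $X_1$. The first term drops out because $\omega_1^ku'=0$.

In the second term, only the degree $p$ component of the bracket contributes. Since $v$ has degree at least $p$, this component involves only the degree zero part of $S$. By (7) it equals $\kappa m^ku$. So (13) becomes
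$$\kappa B=\kappa m^k\int_{X_1}\omega_1^{k-1}uu'.$$
Dividing by $\kappa\ne0$ finishes the proof. ∎

### 5.3 Conclusion

We prove by induction on $p\le n$ that the pairing $\int_{X_1}\omega_1^{n-p}uu'$ on $H^p(X_1)$ is nondegenerate. Assume this in all degrees below $p$.

Then $\omega_1$ is injective on $H^{p-1}(X_1)$. By the Gysin sequence, $\pi_1^*$ is onto in degree $p$, with kernel $\omega_1H^{p-2}(X_1)$.

Let $P^p\subset H^p(X_1)$ be the space of primitive classes. Hard Lefschetz in degree $p-2$ gives an orthogonal decomposition
$$H^p(X_1)=P^p\oplus\omega_1H^{p-2}(X_1),$$
and shows that the pairing is nondegenerate on the second summand. For $p<2$ that summand is zero and every class is primitive.

Thus $\pi_1^*:P^p\to H^p(M)$ is an isomorphism. By Proposition 4, it identifies the pairing on $P^p$ with $m^{-(n-p+1)}B_p^{\eta_0}$, which is nondegenerate. This completes the induction.

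So $X_1$ satisfies Hard Lefschetz, and $\eta_1$ is Lefschetz. Proposition 4 and (1) give
$$B_p^{\eta_0}=m^{n-p+1}B_p^{\eta_1},$$
which is the asserted identity of Lefschetz maps.

For $p=0$ it reads $\mathrm{vol}(\eta_0)=m^{n+1}\mathrm{vol}(\eta_1)$. If $\eta_1$ also satisfies (N), we may exchange the two forms and get $\mathrm{vol}(\eta_1)\ge\mathrm{vol}(\eta_0)$. Hence $m=1$. ∎

## 6. Proofs of Theorem A and Corollary C

### Proof of Theorem A

Scale both forms to period one. The form $\eta_0$ is Lefschetz by [CNY]. If $K_{X_0}+L_0$ is nef, Theorem B applies. It remains to treat $n\le2$ when $K_{X_0}+L_0$ is not nef.

If $n=1$, then $X_0=\mathbb P^1$. If $n=2$, the cone theorem gives an extremal ray on which $K_{X_0}+L_0$ is negative. This ray is not spanned by a $(-1)$-curve $E$, because $(K_{X_0}+L_0)\cdot E=L_0\cdot E-1\ge0$. By Mori's classification of extremal rays on surfaces [Mo], there are two possibilities:

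* $X_0=\mathbb P^2$;
* $(X_0,L_0)$ is a *scroll*, that is, a $\mathbb P^1$-bundle over a curve with $L_0$ of degree one on the fibres.

If $X_0=\mathbb P^n$, then $H^p(M)=0$ for $1\le p\le n$. Only $p=0$ remains, and there the theorem is immediate.

Let $X_0$ be a scroll over a curve of genus $\gamma$. Then $b_1(M)=2\gamma$ and $b_2(M)=1$. By the Gysin sequence, the kernel of $\omega_1:H^1(X_1)\to H^3(X_1)$ is a quotient of $H^2(M)$, so it has dimension at most one. It is also the radical of a skew form on the even-dimensional space $H^1(X_1)\cong H^1(M)$, so it has even dimension. Hence it is zero. Thus $\eta_1$ is Lefschetz and $b_2(X_1)=2$.

If $\eta_1$ satisfies (N), apply Theorem B with the two forms exchanged.

Otherwise $X_1$ contains a somewhere injective pseudoholomorphic sphere with $c_1\cdot A>\omega_1\cdot A\ge1$. McDuff [McD] proved that a closed symplectic 4-manifold containing such a sphere with $c_1\cdot A\ge2$ is a blow-up of a rational or ruled manifold. Since $b_2(X_1)=2$, the manifold $X_1$ is an $S^2$-bundle over a surface. By the classification of Lalonde and McDuff [LM], every symplectic form on such a bundle is Kähler. Since (N) fails, $K_{X_1}+L_1$ is not nef. So $(X_1,L_1)$ is also a scroll over a curve of genus $\gamma$.

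We compare the two scrolls directly. Let $F_i$ be the fibre class, and put $d_i=L_i^2$. The integral Gysin sequence shows that $e_i=\pi_i^*F_i$ generates $H^2(M;\mathbb Z)\cong\mathbb Z$. Thus $e_1=\pm e_0$.

In cohomology, $K_{X_i}=-2L_i+(2\gamma-2+d_i)F_i$. The first Chern class of the common contact distribution is therefore
$$-(2\gamma-2+d_0)\,e_0=-(2\gamma-2+d_1)\,e_1 .$$
Ampleness gives $d_i\ge1$, and $d_i\ge2$ when $\gamma=0$. It follows that $d_0=d_1$, and that $e_0=e_1$ when $\gamma\ge1$.

The primitive lift of $e_i$ is $F_i-L_i/d_i$, and $H^1(X_i)$ is pulled back from the base curve. So (1) gives
$$B_0^{\eta_i}(1,1)=d_i,\qquad B_2^{\eta_i}(e_i,e_i)=-\frac1{d_i},\qquad x\cup x'=B_1^{\eta_i}(x,x')\,e_i\quad\big(x,x'\in H^1(M)\big).$$
Hence all three pairings agree for $i=0,1$. ∎

### Proof of Corollary C

(1) If $\varphi$ is such a contactomorphism, then $\varphi^*\eta_0$ is regular and has the same volume as $\eta_0$. Naturality and Theorem A give
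$$\varphi^*\circ\mathrm{Lef}_p^{\,\eta_0}=\mathrm{Lef}_p^{\,\varphi^*\eta_0}\circ\varphi^*=\mathrm{Lef}_p^{\,\eta_0}\circ\varphi^*.$$

In (2) and (3) we may assume that the contactomorphism preserves coorientations. If it does not, replace one structure by its conjugate, which has contact form $-\eta$. This changes neither the Hodge numbers nor the degree of the polarization.

(2) By the Hodge index theorem, $B_2^\eta$ has signature $(2h^{2,0},\,h^{1,1}-1)$. By Theorem A, the two structures give the same signature. Also $h^{1,0}=b_1(M)/2$. These three numbers determine all Hodge numbers of a surface.

(3) For each $d\ge1$, choose a K3 surface with a primitive ample class $L$ such that $L^2=2d$. The associated circle bundle is null Sasakian, and its contact structure has $c_1=0$. By Smale's classification it is diffeomorphic to $\#21(S^2\times S^3)$; see [KP, §4].

Each of these period one forms satisfies (N) and has volume $2d$. By Theorem B, different values of $d$ give non-contactomorphic structures. ∎

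## 7. Regularity cannot be dropped

Let $X=\mathbb P^1\times\mathbb P^1$ and $\omega=\sigma_1+\sigma_2$, where each $\sigma_i$ is a round form of area $2$. Then $K_X+L=0$, so the associated regular Sasakian 5-manifold $(M,\eta)$ satisfies both alternative hypotheses of Theorem A.

Let $z\in[-1,1]$ be the height function on the first factor, and put
$$\eta_t=\frac{\eta}{1+tz},\qquad|t|<1 .$$
The function $z$ generates a holomorphic rotation. So the Reeb field of $\eta_t$ preserves the CR structure, and $\eta_t$ is Sasakian. It is quasi-regular when $t$ is rational. The form $\sigma_2$ is basic for every $\eta_t$.

We have $\eta_t\wedge(d\eta_t)^l=(1+tz)^{-l-1}\eta\wedge(d\eta)^l$, and $z$ is uniformly distributed with respect to $\sigma_1$. Therefore
$$V_t:=\int_M\eta_t\wedge(d\eta_t)^2=\frac8{(1-t^2)^2},\qquad C_t:=\int_M\eta_t\wedge d\eta_t\wedge\sigma_2=\frac4{1-t^2}.$$
The primitive basic class lifting $[\sigma_2]\in H^2(M)$ is represented by $\sigma_2-(C_t/V_t)\,d\eta_t$. Since $\sigma_2^2=0$, we get
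$$B_0^{\eta_t}(1,1)=\frac8{(1-t^2)^2},\qquad B_2^{\eta_t}([\sigma_2],[\sigma_2])=-\frac{C_t^2}{V_t}=-2 .$$

Suppose that $\mathrm{Lef}_p^{\,\eta_t}=c^{3-p}\,\mathrm{Lef}_p^{\,\eta}$ for all $p$. The case $p=2$ forces $c=1$, and then the case $p=0$ forces $t=0$. So conclusion (2) of Theorem A fails for $\eta_t$ whenever $t\ne0$.
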